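\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cL}{\mathcal L}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Semigroups over Kummer Extensions via the Trace]{One- and Two-Point Weierstrass Semigroups over Kummer Extensions via the Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Masuda, Quoos and Sep\'ulveda for the Weierstrass semigroups at one and at two totally ramified places of the Kummer extension $y^m=f(x)^\lambda$. Both formulas follow from the fact that a certain trace has no poles and is therefore constant. Neither the Riemann-Roch Theorem nor the genus of the curve is needed.
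\end{abstract}

\maketitle

\section{Introduction}

Weierstrass gaps can raise Goppa's lower bound for the minimum distance of an algebraic geometric code. Garcia, Kim and Lax~\cite{GKL} showed this for consecutive gaps at one place, and Homma and Kim~\cite{HK} for pure gaps at a pair of places. To use these results on a given curve, one has to know its gaps explicitly.

Masuda, Quoos and Sep\'ulveda~\cite{MQS} found them for the curves $y^m=f(x)^\lambda$, with $f(x)$ separable of degree $r$ and $\gcd(m,r\lambda)=1$. Their main results give the semigroup at each totally ramified place~\cite[Theorem 3.2]{MQS} and the set $\Gamma(P_\infty,P)$ that determines the two-point semigroup~\cite[Theorem 4.3]{MQS}. The first rests on a gap criterion of Abd\'on, Borges and Quoos~\cite{ABQ} and, at $P_\infty$, on comparing the genus of the curve with that of $\langle m,r\rangle$. The second is deduced from the first by a lemma of Homma~\cite{H}, which relies on Kim's bijection between the two gap sets~\cite{K}.

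These results have since been reproved and extended in several ways. Hu and Yang~\cite{HY} obtained bases of Riemann-Roch spaces by counting lattice points and applying the Riemann-Roch Theorem. Castellanos, Mendoza and Quoos~\cite{CMQ} allowed unequal multiplicities, using the criterion of~\cite{ABQ}, a genus count and Homma's lemma. Cotterill, Mendoza and Speziali~\cite{CMS} described gap sets and holomorphic differentials for arbitrary Kummer extensions. Recently, Zhang and Zhao~\cite{ZZ} treated all totally ramified rational places uniformly, computing dimensions from Maharaj's decomposition of Riemann-Roch spaces~\cite{M}.

In this paper we prove both theorems of~\cite{MQS}, in full, by one argument that involves no dimensions and no counting. We show that certain monomials have the smallest possible poles. Indeed, the quotient of a better function by the monomial would have a constant trace that vanishes at exactly one of two places. Our only inputs are the ramification in a Kummer extension and the fact that a function without poles is constant.

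The monomials are those in the proof of~\cite[Theorem 4.3]{MQS}; see also~\cite{HY}. Allowing negative pole orders is an idea of Beelen and Tuta\c{s}~\cite{BT}, and the minimal pairs we find are discrepancies in the sense of Duursma and Park~\cite{DP}. Averaging over a Galois group is classical. The closest earlier method is that of~\cite{M,ZZ}, where a Riemann-Roch space is split into $m$ eigenspaces whose dimensions are then added. The simplification here is to divide by the monomial first, so that only the values of one trace at two places matter.

Section 2 contains the definitions and the trace lemma. The two main theorems are Theorems~\ref{one} and~\ref{two}, proved in Sections 3 and 4. The corollaries that follow them, and the examples in Section 5, recover further results of~\cite{MQS} and are not used in the main proofs.

\section{Preliminary results}

Let $K$ be the algebraic closure of $\fq$ and $F/K$ a function field in one variable. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a nonzero $h\in F$, the symbols $(h)$, $(h)_\infty$ and $v_Q(h)$ stand for its divisor, its pole divisor and its valuation at a place $Q$. For distinct places $Q$ and $Q'$, put
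\begin{align*}
H(Q)&=\{a\in\N_0\mid (h)_\infty=aQ\text{ for some }h\},\\
H(Q,Q')&=\{(a,b)\in\N_0^2\mid (h)_\infty=aQ+bQ'\text{ for some }h\}.
\end{align*}
The gaps at $Q$ are the elements of $G(Q)=\N\setminus H(Q)$, and
\[
\Gamma(Q,Q')=\{(a,n_a)\mid a\in G(Q)\},\qquad n_a=\min\{b\mid (a,b)\in H(Q,Q')\}.
\]
A pair $(a,b)\in\N_0^2$ is a pure gap at $(Q,Q')$ if the divisor $D=aQ+bQ'$ satisfies $\cL(D)=\cL(D-Q)=\cL(D-Q')$, where $\cL(D)=\{h\mid (h)\ge -D\}\cup\{0\}$.

From now on $F=K(x,y)$ is given by
\[
y^m=f(x)^\lambda,\qquad f(x)=(x-\alpha_1)\cdots(x-\alpha_r),
\]
where the $\alpha_k\in K$ are distinct, $m\ge2$ is prime to the characteristic, and $\gcd(m,r\lambda)=1$. By~\cite[Proposition 3.7.3]{Sti}, the extension $F/K(x)$ is Galois of degree $m$, it is totally ramified over $\alpha_1,\dots,\alpha_r,\infty$, and it is unramified elsewhere. We call the totally ramified places $P_1,\dots,P_r,P_\infty$.

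\begin{lemma}\label{trace}
Suppose that every pole of $w\in F$ is one of $P_2,\dots,P_r$ and has order less than $m$. Then $w(P_1)=w(P_\infty)$.
\end{lemma}

\begin{proof}
Let $T=\sum_\sigma\sigma(w)\in K(x)$, where $\sigma$ runs over the Galois group. Each $\sigma$ fixes every totally ramified place. Hence each $\sigma(w)$ satisfies the hypothesis, and so does $T$. But a pole at $P_k$ of an element of $K(x)$ has order divisible by $m$. Thus $T$ has no poles and is constant.

For $Q\in\{P_1,P_\infty\}$, the function $w-w(Q)$ vanishes at $Q$, and therefore so does its conjugate $\sigma(w)-w(Q)$. Summing over $\sigma$ gives $m\,w(P_1)=T=m\,w(P_\infty)$, and $m\neq0$ in $K$.
\end{proof}

\section{The Weierstrass Semigroups $H(P)$ and $H(P_\infty)$}

Fix a totally ramified place $P\ne P_\infty$, and number the roots so that $P=P_1$. Let $R$ be the set of nonzero functions with no poles outside $\{P_\infty,P\}$. For $h\in R$, write $\rho(h)=(-v_{P_\infty}(h),-v_P(h))$. Define
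\[
\Lambda=\{(mr-mj-ri,\ i+m(j-1))\mid 1\le i\le m,\ j\in\Z\}.
\]
As $i$ runs from $1$ to $m$, both $-ri$ and $i$ run once through the residues modulo $m$. So every integer occurs exactly once as a first coordinate in $\Lambda$, and exactly once as a second coordinate.

\begin{proposition}\label{min}
Let $(a,b)\in\Lambda$.
\begin{enumerate}
\item There is $u\in R$ with $\rho(u)=(a,b)$.
\item Let $h\in R$. If $\rho(h)=(a,b')$, then $b'\ge b$. If $\rho(h)=(a',b)$, then $a'\ge a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $c,d$ with $c\lambda+dm=1$. Then $z=y^cf(x)^d$ satisfies $z^m=f(x)$. Since $(x-\alpha_k)=mP_k-mP_\infty$, we get $(z)=P_1+\dots+P_r-rP_\infty$. If $i,j$ are the parameters of $(a,b)$, the monomial $u=z^{m-i}(x-\alpha_1)^{-j}$ has divisor
\[
(u)=(m-i)(P_2+\dots+P_r)-aP_\infty-bP,
\]
which proves (1). If $h$ violated (2), then $w=h/u$ would have valuation zero at one of $P,P_\infty$ and positive valuation at the other. Its poles would lie among $P_2,\dots,P_r$ and have order at most $m-i<m$. This contradicts Lemma~\ref{trace}.
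\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{MQS}}]\label{one}
We have $H(P_\infty)=\langle m,r\rangle$, and $H(P)$ is the complement in $\N_0$ of
\[
\{1+i+mj\mid 0\le i\le m-2-\lfloor m/r\rfloor,\ 0\le j\le r-2-\lfloor r(i+1)/m\rfloor\}.
\]
\end{theorem}

\begin{proof}
Let $(a,b)\in\Lambda$ with $b>0$. By definition, $b\in H(P)$ if and only if $\rho(h)=(a',b)$ for some $h\in R$ and some $a'\le0$. By Proposition~\ref{min}, this happens exactly when $a\le0$. In the same way, for $(a,b)\in\Lambda$ with $a>0$, we have $a\in H(P_\infty)$ exactly when $b\le0$. Therefore
\begin{equation}\label{proj}
G(P_\infty)\text{ and }G(P)\text{ are the first and second projections of }\Lambda\cap\N^2.
\end{equation}

In terms of the parameters, $b>0$ means $j\ge1$. The condition $a>0$ means $ri/m<r-j$, that is, $j\le r-1-\lfloor ri/m\rfloor$. Together they force $ri/m<r-1$, that is, $m/r<m-i$. So $\Lambda\cap\N^2$ is given by
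\begin{equation}\label{range}
1\le i\le m-1-\lfloor m/r\rfloor,\qquad 1\le j\le r-1-\lfloor ri/m\rfloor.
\end{equation}
Taking second coordinates and shifting both indices by one gives the formula for $H(P)$.

The non-gaps at $P_\infty$ are the first coordinates with $j\le0$, namely the numbers $rt+mk$ with $0\le t<m$ and $k\ge0$. These are precisely the elements of $\langle m,r\rangle$.
\end{proof}

The ``if'' part of the next statement is~\cite[Theorem 3.4]{MQS}. The converse was suggested in~\cite{MQS} on the basis of computations.

\begin{corollary}
Let $r\ge2$ and $s=\lfloor m/r\rfloor$. Then $H(P)$ equals $S=\langle m-s,m-s+1,\dots,m\rangle$ if and only if $m\equiv1\pmod r$.
\end{corollary}

\begin{proof}
Write $n\in\N$ as $mj-t$ with $j\ge1$ and $0\le t<m$. Since $(rt-mj,n)\in\Lambda$, we have $n\in H(P)$ if and only if $t\le\lfloor mj/r\rfloor$. The sums of $k$ generators of $S$ are the numbers $mk-t'$ with $0\le t'\le ks$. If $n$ is such a sum, then $k\ge j$ and $t=t'-m(k-j)\le js$. Hence $n\in S$ if and only if $t\le js$.

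Let $m=rs+e$ with $1\le e<r$. If $e=1$, the two conditions coincide for $j<r$, and both hold for $j\ge r$. If $e\ge2$, take $j=r-1$ and $t=\lfloor mj/r\rfloor=js+e-1$. Then $n\in H(P)\setminus S$.
\end{proof}

\section{The Weierstrass Semigroup $H(P_\infty,P)$}

The set whose projections are the gap sets is $\Gamma(P_\infty,P)$ itself.

\begin{theorem}[{\cite[Theorem 4.3]{MQS}}]\label{two}
For every totally ramified place $P\neq P_\infty$,
\begin{multline*}
\Gamma(P_\infty,P)=\{(mr-mj-ri,\ i+m(j-1))\mid\\
1\le i\le m-1-\lfloor m/r\rfloor,\ 1\le j\le r-1-\lfloor ri/m\rfloor\}.
\end{multline*}
\end{theorem}

\begin{proof}
Let $(a,b)\in\Lambda\cap\N^2$. By Proposition~\ref{min}(1), $(a,b)\in H(P_\infty,P)$. If $(h)_\infty=aP_\infty+nP$, then $\rho(h)=(a,b')$ with $b'\le n$, and Proposition~\ref{min}(2) gives $b\le n$. Hence $n_a=b$. By~\eqref{proj} we get $\Gamma(P_\infty,P)=\Lambda\cap\N^2$, which is described by~\eqref{range}.
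\end{proof}

The whole semigroup and its pure gaps can also be read from Proposition~\ref{min}. For related criteria at several places, see~\cite{HY}.

\begin{corollary}\label{pure}
Given $(a,b)\in\N_0^2$, let $t_\infty,t_P\in\{0,\dots,m-1\}$ satisfy $rt_\infty\equiv a$ and $t_P\equiv-b\pmod m$. Then:
\begin{enumerate}
\item $(a,b)$ is a pure gap at $(P_\infty,P)$ if and only if $a+b<(r-1)\min\{t_\infty,t_P\}$;
\item $(a,b)\in H(P_\infty,P)$ if and only if $a+b\ge(r-1)\max\{t_\infty,t_P\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
With $t=m-i$, the elements of $\Lambda$ are the pairs $(rt-mj,\,mj-t)$, whose coordinates add up to $(r-1)t$. So $\Lambda$ contains $(a,(r-1)t_\infty-a)$ and $((r-1)t_P-b,b)$. For $D=aP_\infty+bP$, Proposition~\ref{min} gives
\begin{align*}
\cL(D)\ne\cL(D-P_\infty)&\iff a+b\ge(r-1)t_\infty,\\
\cL(D)\ne\cL(D-P)&\iff a+b\ge(r-1)t_P.
\end{align*}
This proves (1). Suppose both inequalities hold. A vector space is not the union of two proper subspaces, so some $h\in\cL(D)$ lies in neither smaller space, and then $(h)_\infty=D$. Conversely, a function with pole divisor $D$ yields the first inequality if $a>0$, and that inequality is trivial if $a=0$ because then $t_\infty=0$. The same applies to the second.
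\end{proof}

Part (1) is equivalent to the criterion of~\cite[Theorem 4.4]{MQS}. With
\[
d_t(a,b)=\left\lfloor\frac{a-rt}{m}\right\rfloor+\left\lfloor\frac{b+t}{m}\right\rfloor,
\]
that criterion requires $d_t(a,b)<0$ or $d_t(a,b)=d_t(a-1,b-1)$ for each $t\in\{0,\dots,m-1\}$. The equality fails exactly when one of the two fractions is an integer, that is, for $t\in\{t_\infty,t_P\}$. For such $t$ we have $d_t(a,b)=\lfloor(a+b-(r-1)t)/m\rfloor$, which is negative if and only if $a+b<(r-1)t$.

\section{Examples of Pure Gaps in Kummer Extensions}

We finish by checking the pure gaps behind the two-point codes of~\cite[Section 5]{MQS}.

\begin{example}
Let $m=q^\ell+1$ and $r=q\ge3$, and take
\[
(a,b)=(q^{\ell+1}-2q^\ell-2,\,1)=((q-2)m-q,\,1).
\]
Here $t_\infty=t_P=q^\ell$ and $a+b<(q-1)q^\ell$, so $(a,b)$ is a pure gap by Corollary~\ref{pure}. For $q>3$ this is~\cite[Proposition 4.5]{MQS}.
\end{example}

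\begin{example}
The curve $y^9=x^4+x^2+x$ over $\mathbb F_{64}$ has $m=9$ and $r=4$. For $(a,b)=(10,10)$ we find $t_\infty=7$ and $t_P=8$. As $20<3\cdot7$, this pair is a pure gap. It is the one used in~\cite[Example 5.3]{MQS} to obtain a $[255,228,\ge18]$ code.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABQ} M.~Abd\'on, H.~Borges and L.~Quoos, \emph{Weierstrass points on Kummer extensions}, arXiv:1308.2203.

\bibitem{BT} P.~Beelen and N.~Tuta\c{s}, \emph{A generalization of the Weierstrass semigroup}, J. Pure Appl. Algebra \textbf{207} (2006), 243--260.

\bibitem{CMQ} A.~S.~Castellanos, E.~A.~R.~Mendoza and L.~Quoos, \emph{Weierstrass semigroups, pure gaps and codes on function fields}, arXiv:2304.02128.

\bibitem{CMS} E.~Cotterill, E.~A.~R.~Mendoza and P.~Speziali, \emph{On gap sets in arbitrary Kummer extensions of $K(x)$}, arXiv:2506.19169.

\bibitem{DP} I.~M.~Duursma and S.~Park, \emph{Delta sets for divisors supported in two points}, Finite Fields Appl. \textbf{18} (2012), 865--885.

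\bibitem{GKL} A.~Garcia, S.~J.~Kim and R.~F.~Lax, \emph{Consecutive Weierstrass gaps and minimum distance of Goppa codes}, J. Pure Appl. Algebra \textbf{84} (1993), 199--207.

\bibitem{H} M.~Homma, \emph{The Weierstrass semigroup of a pair of points on a curve}, Arch. Math. \textbf{67} (1996), 337--348.

\bibitem{HK} M.~Homma and S.~J.~Kim, \emph{Goppa codes with Weierstrass pairs}, J. Pure Appl. Algebra \textbf{162} (2001), 273--290.

\bibitem{HY} C.~Hu and S.~Yang, \emph{Multi-point codes over Kummer extensions}, arXiv:1607.05462.

\bibitem{K} S.~J.~Kim, \emph{On the index of the Weierstrass semigroup of a pair of points on a curve}, Arch. Math. \textbf{62} (1994), 73--82.

\bibitem{M} H.~Maharaj, \emph{Code construction on fiber products of Kummer covers}, IEEE Trans. Inform. Theory \textbf{50} (2004), 2169--2173.

\bibitem{MQS} A.~M.~Masuda, L.~Quoos and A.~Sep\'ulveda, \emph{One- and two-point codes over Kummer extensions}, arXiv:1510.06425.

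\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{ZZ} H.~Zhang and C.-A.~Zhao, \emph{Weierstrass semigroups at totally ramified places of degree one on generalized Kummer extensions}, arXiv:2605.14583.

\end{thebibliography}

\end{document}
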